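\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\col}{{\rm col}}
\newcommand{\diag}{{\rm diag}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\eop}{\hfill$\blacksquare$\medskip}

\begin{document}
\title{A Fixed Point Proof of a KAM-Theorem for Finitely Differentiable Vector Fields with Multiple Degeneracies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract.} We give a short proof of the KAM-theorem of Li and Shang on quasi-periodic invariant tori of finitely differentiable dissipative systems with several time scales. The torus, a frame along it and all the frequencies are obtained together, for every value of the parameter, from one application of Schauder's theorem. The proof needs no KAM iteration, analytic approximation or Whitney extension. All conclusions of the theorem are recovered, and fewer derivatives of the perturbation are used.

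\section{Introduction}

Near a multiple Hopf or zero-multiple Hopf point, reduction to the center manifold, normalization and rescaling lead to systems of the type
\begin{equation}\label{sys}
\left\{\begin{array}{rl}
\dot I_1 & = \varepsilon^{q_1} [A_1(\xi,\varepsilon)I_1+\varepsilon^{q_2}g_1(I,\varphi; \xi,\varepsilon)]\\
\dot I_2 & = \varepsilon^{q_3} [A_2(\xi,\varepsilon)I_2+\varepsilon^{q_4}g_2(I,\varphi; \xi,\varepsilon)]\\
\dot{\varphi}_1 & = \varepsilon^{q_5}[\omega_1(\xi,\varepsilon)+\varepsilon^{q_6}g_3(I,\varphi; \xi,\varepsilon)]\\
\dot{\varphi}_2 & =\omega_2(\xi,\varepsilon)+\varepsilon^{q_7}g_4(I,\varphi; \xi,\varepsilon).
\end{array}\right.
\end{equation}
Here $I=\col(I_1,I_2)\in\R^{n_{11}}\times\R^{n_{12}}=\R^{n_1}$, $\varphi=\col(\varphi_1,\varphi_2)\in\T^{n_{21}}\times\T^{n_{22}}=\T^{n_2}$, $\xi\in\R^{n_3}$ is a parameter and $\varepsilon>0$ is small. Li and Shang \cite[Theorem 1]{LS} proved that the torus $I=0$ survives finitely differentiable perturbations $g_j$ for $\xi$ in a Cantor set, and that it depends on $\xi$ smoothly in Whitney's sense. Our purpose is to prove their theorem by a simpler method.

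The usual approach to finite differentiability, due to Moser \cite{Mos66} and developed by Zehnder \cite{Zeh75} and P\"oschel \cite{Pos82}, runs a KAM iteration on a sequence of analytic approximations. It was applied to lower dimensional tori in \cite{CQ04} and to Moser's modifying terms in \cite{Wag10}; see \cite{Pau26} for a recent account in the case of vector fields on a torus. The proof in \cite{LS} is of this kind. It requires approximation and inverse approximation lemmas with parameters and a long iteration lemma, which controls shrinking complex domains, shrinking parameter sets, and Jacobians weighted by the time scales.

A second approach replaces the iteration by a fixed point argument. H\"ormander \cite{Hor85,Hor90} treated the Nash--Moser theorem in this way, using dyadic decompositions and then the paraproducts of Bony \cite{Bon81}. The work closest to ours is that of Alazard and Shao. In \cite{AS1} they obtain full dimensional Hamiltonian tori by solving a paradifferential equation, after which a Neumann series argument shows that the true error vanishes. In \cite{AS2} they treat vector fields on tori and matrix reducibility with Lipschitz dependence on the frequency, extending the inverse of the small divisor operator to all frequencies. We take these ideas from them. We also use Meyer's telescoping argument \cite{Mey81}, R\"ussmann's bound for sums of small divisors \cite{Rus75}, and Herman's device of imposing arithmetic conditions only on the final frequencies (see \cite{Fej04}). Solving for a torus together with its normal bundle is familiar from the parameterization method, see for instance \cite{CFH}.

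The results of \cite{AS1,AS2} just described do not cover \eqref{sys}, where normal frequencies, several time scales and higher parameter derivatives occur together. Three observations keep the argument short in this setting.
\begin{itemize}
\item The torus and the normal vectors of the frame satisfy equations of the same form, so one identity and one remainder estimate serve for all of them.
\item If a constant shear is kept in the linearized flow, the different time scales matter only in the averaged equations, and these are solved by one explicit formula.
\item If a $\xi$-derivative is counted as $\iota+1$ angle derivatives, $\iota$ being the Diophantine exponent, the estimate which gives existence also gives smoothness in $\xi$. Schauder's theorem then makes estimates of differences unnecessary.
\end{itemize}
No result of KAM theory or of paradifferential calculus is assumed. Apart from calculus, we use the theorems of Arzel\`a--Ascoli and Schauder and the two convolution inequalities \eqref{conv}.

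\section{Statement of results}

Let $\Omega\subset\R^{n_1}$ be a convex open neighbourhood of $0$, and let $\Pi\subset\R^{n_3}$ be convex, open and bounded. For multi-indices, $|a|$ and $|\beta|$ denote their orders; for a function, $|h|$ is its supremum norm. We use the spaces of \cite{LS}.

\begin{definition}\label{spaces}
{\rm A function belongs to $C^{l,\alpha}(\Omega\times\T^{n_2},\Pi)$ if its $\xi$-derivatives of order $\le\alpha$ are bounded in the H\"older space $C^l(\Omega\times\T^{n_2})$, uniformly in $\xi$. For $F\subset\Pi$, $\|h\|_{\alpha;F}$ is the supremum on $F$ of the $\xi$-derivatives of order $\le\alpha$, and $\|h\|_{\hat C^l,\alpha;\T^{n_2},F}$ is the supremum of their norms in the H\"older--Zygmund space $\hat C^l(\T^{n_2})$. For closed $F$ and an integer $\mu\ge1$, the Whitney norm $\|h\|_{C^\mu_W(F)}$ of a collection $(h^{(\beta)})_{|\beta|<\mu}$ with $h^{(0)}=h$ is the least $b$ such that, for $\xi,\xi'\in F$ and $|\beta|<\mu$,
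$$|h^{(\beta)}(\xi)|\le b,\qquad \Big|h^{(\beta)}(\xi)-\sum_{|\beta+\beta'|<\mu}h^{(\beta+\beta')}(\xi')\frac{(\xi-\xi')^{\beta'}}{\beta'!}\Big|\le b\,|\xi-\xi'|^{\mu-|\beta|}.$$
When it is finite, $h$ is called $C^\mu$ in the sense of Whitney.}
\end{definition}

The hypotheses are those of \cite{LS}. All bounds are uniform in $\varepsilon\in(0,\varepsilon^*]$, and $\alpha$ is a positive integer.

\medskip
{\bf (H1)} $q_1>q_3\ge q_5\ge0$,\quad $q_7\ge q_2+q_5$,\quad $0<q_2\le\min\{q_4,q_6\}$.

\medskip
{\bf (H2)} $\omega_i,A_i\in C^\alpha(\Pi)$, and $A_i=B_i\Lambda_iB_i^{-1}$ for $i=1,2$, where $\Lambda_1=\diag(\lambda_1,\dots,\lambda_{n_{11}})$ and $\Lambda_2=\diag(\lambda_{n_{11}+1},\dots,\lambda_{n_1})$. There are $c_0,c_1>0$ such that $|\lambda_j|\ge c_0$ on $\Pi$, and $|\lambda_j-\lambda_{j'}|\ge c_0$ on $\Pi$ whenever $j\ne j'$ belong to the same block. With $\omega=\col(\varepsilon^{q_5}\omega_1,\omega_2)$,
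$$\|B_i\|_{\alpha;\Pi},\ \|B_i^{-1}\|_{\alpha;\Pi},\ \|\Lambda_i\|_{\alpha;\Pi},\ |\omega_i|\le c_1,\qquad |\partial_\xi^\beta\omega|\le c_1\varepsilon^{q_5}\quad(1\le|\beta|\le\alpha).$$

{\bf (H3)} $g_1,\dots,g_4$ are bounded in $C^{l,\alpha}(\Omega\times\T^{n_2},\Pi)$, where $\iota>\alpha n_2-1$ and $l>2(\alpha+1)(\iota+2)+\alpha\iota$.

\medskip
Put $\mathfrak m=\{m\in\Z^{n_1}:\,|m|_1\le2,\ \sum_jm_j=0\mbox{ or }-1\}$. A diagonal matrix is identified with the vector of its diagonal entries. We fix any sequence $0=K_0\le K_1\le K_2\le\cdots$ which tends to infinity.

\begin{theorem}\label{main}
Assume (H1)--(H3). There are $c_*,C>0$, independent of $\varepsilon$, $\gamma$ and $\nu$, with the following property. Let $0<\gamma\le1$ and $0<\varepsilon^{q_2}\le c_*\gamma^{\alpha+1}$, and let $\Pi_0\subset\Pi$ be a closed set at distance at least $\gamma$ from $\partial\Pi$. Then there are $\omega^\nu=\col(\varepsilon^{q_5}\omega_1^\nu,\omega_2^\nu)$ and diagonal matrices $\Lambda^\nu=\diag(\varepsilon^{q_1}\Lambda_1^\nu,\varepsilon^{q_3}\Lambda_2^\nu)$, $\nu\ge0$, of class $C^\alpha$ near $\Pi_0$, such that $\omega_i^0=\omega_i$, $\Lambda_i^0=\Lambda_i$,
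\begin{equation}\label{nuest}
\begin{array}{ll}
\|\omega_1^\nu-\omega_1\|_{\alpha;\Pi_0}\le C\varepsilon^{q_6},\quad&\|\omega_2^\nu-\omega_2\|_{\alpha;\Pi_0}\le C\varepsilon^{q_7},\\[2pt]
\|\Lambda_1^\nu-\Lambda_1\|_{\alpha;\Pi_0}\le C\varepsilon^{q_2},&\|\Lambda_2^\nu-\Lambda_2\|_{\alpha;\Pi_0}\le C\varepsilon^{q_4},
\end{array}
\end{equation}
and the following holds. For $\nu\ge1$ let $\Pi_\nu$ be the closed set obtained from $\Pi_{\nu-1}$ by removing the sets
$$\mathfrak R^\nu_{km}(\gamma)=\big\{\xi\in\Pi_{\nu-1}:\ |\sqrt{-1}\langle k,\omega^{\nu-1}\rangle+\langle m,\Lambda^{\nu-1}\rangle|<\gamma\varepsilon^{q_5}|k|_2^{-\iota}\big\}$$
with $m\in\mathfrak m$, $k\in\Z^{n_2}$, $K_{\nu-1}<|k|_2\le K_\nu$, and let $\Pi_\gamma=\bigcap_\nu\Pi_\nu$. For every $\xi\in\Pi_\gamma$, the system \eqref{sys} has an invariant torus $I=\Phi(\varphi;\xi)$ carrying a quasi-periodic flow with frequencies $\omega^*=\col(\varepsilon^{q_5}\omega_1^*,\omega_2^*)$, and
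\begin{equation}\label{omest}
\|\omega_1^*-\omega_1\|_{C_W^\alpha(\Pi_\gamma)}\le C\varepsilon^{q_6},\qquad\|\omega_2^*-\omega_2\|_{C_W^\alpha(\Pi_\gamma)}\le C\varepsilon^{q_7}.
\end{equation}
For each integer $1\le\mu\le\alpha$, with $l_1=l-(\alpha+\mu+2)(\iota+1)-\alpha-2$,
\begin{equation}\label{phiest}
\|\Phi\|_{\hat C^{l_1},\mu-1;\T^{n_2},\Pi_\gamma}+\sup_\varphi\|\Phi(\varphi;\cdot)\|_{C_W^\mu(\Pi_\gamma)}\le C\varepsilon^{q_2}\gamma^{-(\mu+1)}.
\end{equation}
\end{theorem}

{\bf Remark 2.1} Theorem 1 of \cite{LS} is the case of one particular sequence $K_\nu$, which is independent of $\varepsilon$ and $\gamma$, and of a threshold $\varepsilon_0^*=o(\gamma^{(\alpha+1)/q_2})$. The measure of the Cantor set $\Pi_\gamma$ is a separate matter. It is studied in \cite[Theorems 2 and 3]{LS} under additional non-degeneracy conditions, starting only from \eqref{nuest} and the form of the sets $\mathfrak R^\nu_{km}(\gamma)$, and we do not return to it.

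\medskip
{\bf Remark 2.2} The inequalities in (H3) imply
\begin{equation}\label{weak}
\iota>0,\qquad l>(\alpha+4)\iota+\alpha+1,
\end{equation}
and the construction uses only \eqref{weak}. It gives the estimate \eqref{strong} below, which is stronger than \eqref{phiest}.

\section{Approximation Lemmas}

Put $n=n_2$, $d=n_1+n_2$ and $\tau=\iota+1$. We consider continuous functions of $(\theta,\xi)\in\T^n\times\Pi$, and in the same way functions on $\T^d\times\Pi$. The letter $D$ denotes differentiation in the torus variable, and $[h]$ is the mean value over the torus. Derivatives in $\xi$ are weak derivatives (see Appendix A.1), and $|h|_\alpha=\max_{|\beta|\le\alpha}|\partial_\xi^\beta h|$.

\medskip
a) Fix a smooth $\chi:\R\to[0,1]$ equal to $1$ on $(-\infty,\frac12]$ and to $0$ on $[1,\infty)$. For $j\ge-1$ let $S_j$ multiply the $k$-th Fourier coefficient by $\chi(2^{-j}|k|_2)$, and for $j\ge0$ put $\Delta_j=S_{j+1}-S_j$. Thus $S_{-1}h=S_0h=[h]$. The spectrum of $S_{j-1}h$ lies in $|k|_2<2^{j-1}$, and that of $\Delta_jh$ lies in $2^{j-1}<|k|_2<2^{j+1}$. Since $S_j$ is convolution with a rescaled Schwartz function of integral $1$ whose higher moments vanish,
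\begin{equation}\label{conv}
|D^aS_jh|\le C_a2^{j|a|}|h|,\qquad|h-S_jh|\le C_t2^{-jt}\|h\|_{C^t}\quad(t>0).
\end{equation}
For integer $t$, one may replace $\|h\|_{C^t}$ by $\max_{|a|=t}|D^ah|$.

\begin{definition}
{\rm For a sequence $(h_j)_{j\ge0}$ we write $h_j=O_r(b)$ if
$$|D^a\partial_\xi^\beta h_j|\le C_a\,b\,2^{j(|a|+\tau|\beta|-r)}\qquad\mbox{for all }j,\ \mbox{all }a\ \mbox{and all }|\beta|\le\alpha.$$
For $r>\alpha\tau$, a sequence $(h^j)_{j\ge0}$ is an {\it $(r,b)$-approximation} of $h$ if it converges uniformly to $h$ and the sequence $h^0,h^1-h^0,h^2-h^1,\dots$ is $O_r(b)$. We also put
$$\|h\|_r=|[h]|_\alpha+\sup_{j\ge0,\ |\beta|\le\alpha}2^{j(r-\tau|\beta|)}|\partial_\xi^\beta\Delta_jh|.$$}
\end{definition}

By the Leibniz rule, $O_r(b)O_{r'}(b')=O_{r+r'}(bb')$. From $\Delta_j=S_{j+2}\Delta_j$ and \eqref{conv} we get $\Delta_jh=O_r(\|h\|_r)$. Hence $(S_{j-1}h)$ is an $(r,\|h\|_r)$-approximation of $h$. The first lemma says that all other approximations are equivalent to this one.

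\begin{lemma}\label{appr}
Let $r>\alpha\tau$, and let $(h^j)$ be an $(r,b)$-approximation of $h$. Then, for $|\beta|\le\alpha$:

{\rm (i)} $h^j=O_0(b)$, and $|D^a\partial_\xi^\beta h^j|\le C_ab\,2^{j(|a|+\tau|\beta|-1)}$ if $(a,\beta)\ne0$. Moreover $|D^a\partial_\xi^\beta h|\le Cb$ if $|a|+\tau|\beta|<r$.

{\rm (ii)} $h^j-S_{j-1}h=O_r(b)$ and $\|h\|_r\le Cb$.

{\rm (iii)} If $(\tilde h^j)$ is an $(r,\tilde b)$-approximation of $\tilde h$, then $(h^j\tilde h^j)$ is an $(r,b\tilde b)$-approximation of $h\tilde h$.
\end{lemma}

{\bf Proof} Write $h^j=\sum_{i\le j}h_i$ with $h_i=O_r(b)$. Summing geometric series and using $r>1$ gives (i), and (iii) follows from (i) and the product rule. For (ii), write
$$h^j-S_{j-1}h=\sum_{i\le j}(h_i-S_{j-1}h_i)-\sum_{i>j}S_{j-1}h_i$$
and fix an integer $t>r$. By \eqref{conv}, the derivative $D^a\partial_\xi^\beta$ of the right side is at most
$$C_ab\sum_{i\le j}2^{-jt}\,2^{i(t+|a|+\tau|\beta|-r)}+C_ab\sum_{i>j}2^{j|a|}\,2^{i(\tau|\beta|-r)}\le C'_ab\,2^{j(|a|+\tau|\beta|-r)},$$
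because $t>r>\tau|\beta|$. It follows that $\Delta_jh=O_r(b)$ and $|[h]|_\alpha\le Cb$. \eop

In particular, if $h_j=O_r(b)$ and $r>\alpha\tau$, then $\|\sum_jh_j\|_r\le Cb$.

\medskip
b) The second lemma is the chain rule in this notation.

\begin{lemma}\label{chain}
Let $H_j=O_r(1)$ on $\T^d\times\Pi$. Let $V_j:\T^n\times\Pi\to\T^d$ satisfy $|D^a\partial_\xi^\beta V_j|\le C_a2^{j(|a|+\tau|\beta|-1)}$ for $(a,\beta)\ne0$, $|\beta|\le\alpha$. Then $H_j(V_j(\theta,\xi),\xi)=O_r(1)$.
\end{lemma}

{\bf Proof} Use $2^jx$, $2^j\theta$ and $2^{j\tau}\xi$ as variables, where $x\in\T^d$. The hypotheses say that the derivatives of $2^{jr}H_j$, and the derivatives of positive order of $2^jV_j$, are bounded uniformly in $j$. The same is then true of the derivatives of the composition. \eop

\section{Proof of Theorem 1}

We multiply $g=\col(g_1,\dots,g_4)$ by a cut-off function of $I$, equal to $1$ near $0$ and supported in $\Omega\cap(-\pi,\pi)^{n_1}$, and regard the product as a function of $x=\col(I,\varphi)\in\T^d$. This is harmless, as the torus will lie close to $I=0$. In the time $\varepsilon^{q_5}t$ the system becomes
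\begin{equation}\label{X}
\dot x=X(x)=\mathcal Ax+\col(0,\varpi^0)+Pg(x),
\end{equation}
where $\varpi^0=\varepsilon^{-q_5}\omega$ and, in block form,
$$\mathcal A=\varepsilon^{-q_5}\diag(\varepsilon^{q_1}A_1,\varepsilon^{q_3}A_2,0),\qquad P=\varepsilon^{-q_5}\diag(\varepsilon^{q_1+q_2},\varepsilon^{q_3+q_4},\varepsilon^{q_5+q_6},\varepsilon^{q_7}).$$
Let $\kappa_i=\varepsilon^{q_1-q_5}$ for $1\le i\le n_{11}$ and $\kappa_i=\varepsilon^{q_3-q_5}$ for $n_{11}<i\le n_1$. Put
$$\delta=\varepsilon^{q_2},\qquad\sigma_i^0=\kappa_i\lambda_i,\qquad\sigma_0^0=\kappa_0=0,\qquad M^0=\diag(B_1,B_2,{\rm Id}).$$
Then $M^0$ commutes with $P$, and $\mathcal AM^0=M^0\diag(\sigma_1^0,\dots,\sigma^0_{n_1},0)$. We take $c_*$ so small that $\varepsilon\le\min\{1,\varepsilon^*\}$ and $c_1\varepsilon^{q_1-q_3}\le c_0/2$. Then (H1) and (H2) give $\kappa_i\le1$ and
\begin{equation}\label{scales}
|P|\le\delta,\qquad P_{ii}\le\delta\kappa_i\quad(1\le i\le n_1),\qquad|\sigma_p^0-\sigma_i^0|\ge\frac{c_0}2\max\{\kappa_p,\kappa_i\}
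\end{equation}
for $0\le p\ne i\le n_1$. The $\xi$-derivatives of $\varpi^0$ of orders $1,\dots,\alpha$ are bounded by $c_1$; the size of $\varpi^0$ itself plays no role. Superscripts $I$ and $\varphi$ indicate the first $n_1$ and the last $n$ rows of a vector. We write $e_1,e_2,\dots$ for the coordinate vectors, $e_0=0$, and $\partial_\varpi h=Dh\,\varpi$.

\medskip
a) {\bf Outline of the proof} We look for an embedding $U(\theta)=\col(0,\theta)+u(\theta)$, a frame $M=(Y_1,\dots,Y_{n_1},DU)$, and $\theta$-independent quantities $\varpi\in\R^n$, $\sigma_p\in\C$, $\Theta_p\in\C^n$ for which the errors
\begin{equation}\label{errors}
E_0=\partial_\varpi U-X(U),\qquad\mathcal E=\partial_\varpi M+M\mathcal N-DX(U)M
\end{equation}
vanish. Here
$$\mathcal N=\left(\begin{array}{cc}\diag(\sigma_1,\dots,\sigma_{n_1})&0\\ \Theta&0\end{array}\right),\qquad\Theta=(\Theta_1,\dots,\Theta_{n_1}).$$
We keep the shear $\Theta$ because removing it would mean dividing by the possibly tiny numbers $\sigma_p$. Column by column,
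\begin{equation}\label{columns}
\mathcal E=(E_1,\dots,E_{n_1},DE_0),\qquad E_p=(\partial_\varpi+\sigma_p)Y_p+DU\,\Theta_p-DX(U)Y_p.
\end{equation}
For a matrix function $h$ and a sequence $w=(w_j)_{j\ge0}$, define the paraproduct
$$T_hw=\sum_{j\ge0}(S_{j-1}h)\,w_j.$$
If each $w_j$ has spectrum in $2^{j-1}<|k|_2<2^{j+1}$, as will always be the case, then $[T_hw]=0$. Instead of $E_p=0$ we shall solve, with small sequences $w_p$,
\begin{equation}\label{modified}
E_0=\re T_{\mathcal E}w_0,\qquad E_p=T_{\mathcal E}w_p\quad(1\le p\le n_1).
\end{equation}
This is a fixed point problem without loss of derivatives. By \eqref{columns} it is also linear and homogeneous in the errors, which forces them to vanish.

\medskip
b) {\bf Fixed Point Lemma} Given $\varpi$ and $\sigma=(\sigma_1,\dots,\sigma_{n_1})$, put $\sigma_0=0$, and call $\xi$ {\it non-resonant} if
\begin{equation}\label{nonres}
|\sqrt{-1}\langle k,\varpi\rangle+\sigma_p-\sigma_i|\ge\frac\gamma2|k|_2^{-\iota}\qquad(0\ne k\in\Z^n,\ 0\le p,i\le n_1).
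\end{equation}

\begin{lemma}\label{fix}
If $\delta\gamma^{-\alpha-1}$ is small enough, there are $u:\T^n\times\Pi\to\R^d$, $\varpi:\Pi\to\R^n$ and $\sigma:\Pi\to\C^{n_1}$ such that
\begin{gather}
|P^{-1}\col(\sigma-\sigma^0,\varpi-\varpi^0)|_\alpha\le C,\label{freq}\\
|D^a\partial_\xi^\beta u|\le C\delta\gamma^{-1-|\beta|}\qquad(|\beta|\le\alpha,\ |a|+\tau|\beta|<l-2\iota),\label{uest}
\end{gather}
and $E_0=0$ at every non-resonant $\xi$.
\end{lemma}

c) {\bf Proof of Theorem 1} Put $\omega^*=\varepsilon^{q_5}\varpi$ and $\Lambda^*=\varepsilon^{q_5}\diag(\sigma)$. By the definition of $P$, \eqref{freq} says that $\omega^*,\Lambda^*$ satisfy the four bounds \eqref{nuest} on all of $\Pi$, with weak derivatives. This gives \eqref{omest}, by Appendix A.1. For $\nu\ge1$ let
$$\omega^\nu=\omega^0+\psi_\nu*(\omega^*-\omega^0),\qquad\Lambda^\nu=\Lambda^0+\psi_\nu*(\Lambda^*-\Lambda^0),$$
where $\psi_\nu\ge0$ is a mollifier in $\xi$ supported in a ball of radius less than $\gamma/2$. These functions are $C^\alpha$ near $\Pi_0$ and satisfy \eqref{nuest}. We choose the radius so small that, on $\Pi_0$,
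$$|\sqrt{-1}\langle k,\omega^*-\omega^\nu\rangle+\langle m,\Lambda^*-\Lambda^\nu\rangle|\le\frac\gamma2\varepsilon^{q_5}|k|_2^{-\iota}\qquad(0<|k|_2\le K_{\nu+1},\ m\in\mathfrak m).$$
For $\nu=0$ the left side is at most $C\varepsilon^{q_5}\delta K_1$, so the inequality holds in that case too if $c_*$ is small. Hence on $\Pi_\gamma$
$$|\sqrt{-1}\langle k,\varpi\rangle+\langle m,\sigma\rangle|\ge\frac\gamma2|k|_2^{-\iota}\qquad(k\ne0,\ m\in\mathfrak m).$$
This contains \eqref{nonres}: take $m=e_p-e_i$, except when $i=0\ne p$, where we use the pair $(-k,-e_p)$. So for $\xi\in\Pi_\gamma$ the curves $t\mapsto U(\theta+\omega^*t)$ solve \eqref{sys}, and $\omega^*$ has rationally independent components.

It remains to write the torus as a graph. By \eqref{uest}, $|Du|$ is small, so $\theta\mapsto\varphi=\theta+u^\varphi(\theta,\xi)$ is a diffeomorphism of $\T^n$ for each $\xi\in\Pi$. Let $\theta(\varphi,\xi)$ be its inverse and $\Phi(\varphi;\xi)=u^I(\theta(\varphi,\xi),\xi)$. By implicit differentiation, $\partial_\varphi^a\partial_\xi^\beta\Phi$ is a sum of products of entries of $({\rm Id}+Du^\varphi)^{-1}$ and of at least one factor $D^{a'}\partial_\xi^{\beta'}u$. In each such factor $\beta'\le\beta$ and $|a'|+|\beta'|\le|a|+|\beta|$, and therefore $|a'|+\tau|\beta'|\le|a|+\tau|\beta|$. Since $\delta\gamma^{-1-\alpha}\le1$, \eqref{uest} gives
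\begin{equation}\label{strong}
|\partial_\varphi^a\partial_\xi^\beta\Phi|\le C\varepsilon^{q_2}\gamma^{-1-|\beta|}\qquad(|\beta|\le\alpha,\ |a|+\tau|\beta|<l-2\iota).
\end{equation}
As $l_1+1+\tau\mu<l-2\iota$, this covers all $|a|\le l_1+1$ and $|\beta|\le\mu$. By Appendix A.1, \eqref{phiest} follows. \eop

d) {\bf Proof of the Fixed Point Lemma} Put
$$s=l-2\iota-1,\qquad r_0=l,\qquad r_p=s\quad(1\le p\le n_1).$$
Condition \eqref{weak} says that
\begin{equation}\label{room}
s-2\iota>\alpha\tau;\qquad\mbox{in particular } s>3\iota\ \mbox{ and }\ l>4\iota+2.
\end{equation}
Let $L\ge1$ be a constant to be fixed in d3), and put $\eta=L\delta\gamma^{-\alpha-1}$, which we assume small. Until $L$ is fixed, all constants, including the bound required of $\eta$, are independent of $L$, $\varepsilon$ and $\gamma$.

Let $\mathcal B$ be the set of pairs $(f,M)$, where $f=(f_0,\dots,f_{n_1})$ consists of $\C^d$-valued functions and $M=(M_1,M_2)$ is a complex $d\times d$ matrix function split into $n_1$ and $n$ columns, such that
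\begin{equation}\label{ball}
\begin{array}{ll}
\|f_p\|_{r_p}\le L\delta,&|P^{-1}[f_p]|_\alpha\le L,\\[2pt]
\|M_1-M_1^0\|_{s-2\iota}\le\sqrt\eta,\qquad&\|M_2-M_2^0\|_s\le\sqrt\eta.
\end{array}
\end{equation}
This set is convex, contains $(0,M^0)$, and is closed under uniform limits. Its elements are uniformly bounded and uniformly Lipschitz, by Lemma \ref{appr}(i). So $\mathcal B$ is compact in the supremum norm.

\medskip
d1) The map. Let $(f,M)\in\mathcal B$, and let $f_{p,i}$ be the $i$-th entry of $f_p$. The mean values of $f$ determine the constants:
$$\varpi=\varpi^0+\re[f_0^\varphi],\qquad\sigma_p=\sigma_p^0+[f_{p,p}],\qquad\Theta_p=[f_p^\varphi]\qquad(1\le p\le n_1).$$
We also set $\sigma_0=0$ and $\Theta_0=0$. By \eqref{ball}, \eqref{freq} holds with the constant $L$. For $0\le p\le n_1$ define
$$z_p=e_p+\sum_{1\le i\le n_1,\ i\ne p}\frac{[f_{p,i}]}{\sigma_p-\sigma_i^0}\,e_i,$$
so that
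\begin{equation}\label{mean}
(\sigma_p-\mathcal A)M^0z_p+\col(0,[f_p^\varphi])=M^0[f_p].
\end{equation}
By \eqref{scales} and \eqref{ball}, each denominator has modulus at least $\frac{c_0}4\max\{\kappa_p,\kappa_i\}$ and norm $|\cdot|_\alpha$ at most $C\max\{\kappa_p,\kappa_i\}$, while $|[f_{p,i}]|_\alpha\le L\delta\kappa_i$. Hence
\begin{equation}\label{zest}
|z_p-e_p|_\alpha\le CL\delta.
\end{equation}
This is the only estimate in which the different time scales have to be compared.

For the oscillating part we use the operators $J^j_{pi}$ of Lemma \ref{div} in the Appendix. They are defined for all $\xi$, lose $\iota$ derivatives, and invert $\partial_\varpi+\sigma_p-\sigma_i$ on the $j$-th dyadic block when $\xi$ is non-resonant. Define $w_p=(w_{p,j})_{j\ge0}$ by
$$w_{p,j}^I=\big(J^j_{pi}\Delta_jf_{p,i}\big)_{1\le i\le n_1},\qquad w_{p,j}^\varphi=J^j_{p0}\big(\Delta_jf_p^\varphi+\Theta w_{p,j}^I\big).$$
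Then
\begin{equation}\label{homol}
(\partial_\varpi+\sigma_p-\mathcal N)w_{p,j}=\Delta_jf_p\qquad\mbox{at non-resonant }\xi.
\end{equation}
Apply Lemma \ref{div} first to $\Delta_jf_p^I=O_{r_p}(L\delta)$, and then to $\Delta_jf_p^\varphi+\Theta w^I_{p,j}=O_{r_p-\iota}(L\delta)$. This gives
\begin{equation}\label{west}
w_{p,j}^I=O_{r_p-\iota}(\eta),\qquad w_{p,j}^\varphi=O_{r_p-2\iota}(\eta).
\end{equation}
In the bounds for $\partial_\xi^\beta$, one may replace $\eta$ by $L\delta\gamma^{-1-|\beta|}$. Now set
$$Y_p=M^0z_p+T_Mw_p,\qquad u=\re Y_0,\qquad U=\col(0,\theta)+u,$$
and let $Y_p^j,u^j,U^j$ be the same expressions with the series $T_Mw_p$ stopped before its $j$-th term. We have $S_{j-1}M=O_0(1)$ by Lemma \ref{appr}(i). So, by \eqref{zest} and \eqref{west},
\begin{equation}\label{Yappr}
(Y_p^j-M^0e_p)\ \mbox{ is an }(r_p-2\iota,\eta)\mbox{-approximation of }\ Y_p-M^0e_p.
\end{equation}
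In particular $(Du^j)$ is an $(s,\eta)$-approximation of $Du$. The refined form of \eqref{west} gives \eqref{uest} with the constant $CL$.

Finally, define the remainders
$$\rho_0=g(U)-\re T_{Dg(U)M}w_0,\qquad\rho_p=Dg(U)Y_p-T_{Dg(U)M}w_p\quad(p\ge1).$$
With $\Delta f_p=(\Delta_jf_p)_{j\ge0}$, our map $(f,M)\mapsto(\tilde f,\tilde M)$ is
\begin{equation}\label{map}
M^0\tilde f_p=P\rho_p-T_{M-M^0}\Delta f_p-Du\,\Theta_p,\qquad\tilde M=(Y_1,\dots,Y_{n_1},DU).
\end{equation}

d2) Estimate of the remainders. We claim that they are as smooth as $f$:
\begin{equation}\label{rem}
\|\rho_p\|_{r_p}\le C\qquad(0\le p\le n_1).
\end{equation}
Let $g^j=S_jg$, the smoothing being taken on $\T^d$. By \eqref{conv}, $\Delta_jg=O_l(1)$ and $D^2g^j=O_0(1)$. Write $v_j=U^{j+1}-U^j=O_{l-2\iota}(\eta)$. By \eqref{Yappr} and Lemma \ref{appr}(i), Lemma \ref{chain} applies to $V_j=U^j+tv_j$, uniformly for $0\le t\le1$. Put $\Gamma^j=Dg^j(U^j)$, and note that $\Gamma^0=0$. Taylor's formula gives
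$$\Gamma^{j+1}-\Gamma^j=(D\Delta_jg)(U^{j+1})+\int_0^1D^2g^j(U^j+tv_j)v_j\,dt=O_s(1),$$
and also, since $2(l-2\iota)>l$,
\begin{align*}
R_j&:=g^{j+1}(U^{j+1})-g^j(U^j)-\Gamma^jv_j\\
&\phantom{:}=(\Delta_jg)(U^{j+1})+\int_0^1(1-t)D^2g^j(U^j+tv_j)(v_j,v_j)\,dt=O_l(1).
\end{align*}
Thus $(\Gamma^j)$ is an $(s,1)$-approximation of $Dg(U)$. By Lemma \ref{appr}(iii), the two column blocks of $\Gamma^jS_{j-1}M$ are an $(s-2\iota,1)$-approximation and an $(s,1)$-approximation of those of $Dg(U)M$. By Lemma \ref{appr}(ii), therefore,
$$Q_j:=\Gamma^jS_{j-1}M-S_{j-1}\big(Dg(U)M\big)=\big(O_{s-2\iota}(1),\,O_s(1)\big).$$
The first block multiplies $w^I_{p,j}$ and the second multiplies $w^\varphi_{p,j}$. So \eqref{west} and $s>3\iota$ give
$$Q_jw_{p,j}=O_{r_p+s-3\iota}(\eta)+O_{r_p+s-2\iota}(\eta)=O_{r_p}(1).$$
Now telescope $g^j(U^j)\to g(U)$ and $\Gamma^jY_p^j\to Dg(U)Y_p$. Since $Y_p^{j+1}-Y_p^j=(S_{j-1}M)w_{p,j}$ and $\Gamma^j$ is real,
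\begin{align*}
\rho_0&=g^0+\sum_{j\ge0}\big(R_j+\re Q_jw_{0,j}\big),\\
\rho_p&=\sum_{j\ge0}\big((\Gamma^{j+1}-\Gamma^j)Y_p^{j+1}+Q_jw_{p,j}\big)\qquad(p\ge1).
\end{align*}
Here $g^0$ depends only on $\xi$, with $|g^0|_\alpha\le C$, and the general terms are $O_{r_p}(1)$. Lemma \ref{appr}(ii) proves \eqref{rem}.

\medskip
d3) Existence of a fixed point. The $j$-th term of $T_{M-M^0}\Delta f_p$ is $O_0(\sqrt\eta)\,O_{r_p}(L\delta)$. Also $\|Du\,\Theta_p\|_s\le C\eta L\delta$, and $\Theta_0=0$. These two terms of \eqref{map} have mean zero, and $P$ commutes with $M^0$. Hence \eqref{rem} and \eqref{Yappr} give, for some constant $C_1\ge1$,
\begin{gather*}
\|\tilde f_p\|_{r_p}\le C_1\delta+C_1\sqrt\eta\,L\delta,\qquad|P^{-1}[\tilde f_p]|_\alpha=|(M^0)^{-1}[\rho_p]|_\alpha\le C_1,\\
\|\tilde M_1-M_1^0\|_{s-2\iota}+\|\tilde M_2-M_2^0\|_s\le C_1\eta.
\end{gather*}
Fix $L=2C_1$, and take $\delta\gamma^{-\alpha-1}$ so small that $C_1\sqrt\eta\le\frac12$. Then \eqref{map} sends $\mathcal B$ into itself.

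The map is continuous in the supremum norm. Indeed, the constants in d1) and the trigonometric polynomials $S_{j-1}M$ and $w_{p,j}$ depend continuously on $(f,M)$; the functions $g$ and $Dg$ are uniformly continuous; and all the series, including the one for $Du$, converge uniformly on $\mathcal B$. By Schauder's theorem, a continuous self-map of a non-empty compact convex subset of a Banach space has a fixed point. We take such a point $(f,M)$. The estimates \eqref{freq} and \eqref{uest} were obtained in d1).

\medskip
d4) The errors vanish. Fix a non-resonant $\xi$; from now on, norms are taken in $\theta$ only. At the fixed point $M=(Y_1,\dots,Y_{n_1},DU)$, and $M$ is $C^1$. So $\mathcal E$ is bounded and \eqref{columns} holds. Since $\varpi$, $\mathcal A$ and $\mathcal N$ do not depend on $\theta$,
\begin{align*}
(\partial_\varpi+\sigma_p-\mathcal A)\big((S_{j-1}M)w_{p,j}\big)={}&S_{j-1}\big(\partial_\varpi M+M\mathcal N-\mathcal AM\big)\,w_{p,j}\\
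&+(S_{j-1}M)(\partial_\varpi+\sigma_p-\mathcal N)w_{p,j}.
\end{align*}
By \eqref{errors}, $\partial_\varpi M+M\mathcal N-\mathcal AM=\mathcal E+PDg(U)M$. Use \eqref{homol}, sum over $j$ (the series for $Y_p$ converges in $C^1$), and add \eqref{mean}:
$$(\partial_\varpi+\sigma_p-\mathcal A)Y_p+\col(0,[f_p^\varphi])=T_{\mathcal E}w_p+PT_{Dg(U)M}w_p+M^0[f_p]+T_M\Delta f_p.$$
Because $T_{M^0}\Delta f_p=M^0(f_p-[f_p])$, the equation $\tilde f_p=f_p$ says that the last two terms add up to $P\rho_p-Du\,\Theta_p$. Inserting the definition of $\rho_p$, and taking real parts when $p=0$, we obtain
\begin{align*}
(\partial_\varpi-\mathcal A)u+\col(0,\varpi-\varpi^0)-Pg(U)&=\re T_{\mathcal E}w_0,\\
(\partial_\varpi+\sigma_p-\mathcal A)Y_p+DU\,\Theta_p-PDg(U)Y_p&=T_{\mathcal E}w_p\qquad(p\ge1).
\end{align*}
These are the equations \eqref{modified}. By \eqref{conv} and \eqref{west}, they imply
$$|DE_0|\le C\eta|\mathcal E|\sum_{j\ge0}2^{j(1-l+2\iota)},\qquad|E_p|\le C\eta|\mathcal E|\sum_{j\ge0}2^{-j(s-2\iota)}.$$
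Both series converge by \eqref{room}, so \eqref{columns} yields $|\mathcal E|\le C\eta|\mathcal E|$. For small $\eta$ this means $\mathcal E=0$, and then $E_0=0$ by \eqref{modified}. \eop

\section*{Appendix}

\subsection*{A.1. Weak derivatives and Whitney derivatives}

A bound for a weak derivative is preserved by mollification and by uniform limits. Consequently, the estimates given by the Leibniz rule, the chain rule and implicit differentiation hold for functions with bounded weak $\xi$-derivatives: mollify in $\xi$, estimate, and pass to the limit.

Suppose that $h$ has weak derivatives up to order $\mu$ bounded by $b$ on the convex set $\Pi$. Then $h$ is $C^{\mu-1}$, and its derivatives of order $\mu-1$ are Lipschitz with constant $Cb$. Taylor's formula on segments gives $\|h\|_{C_W^\mu(F)}\le Cb$ for every closed $F\subset\Pi$, the Whitney derivatives being the restrictions of the ordinary ones.

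\subsection*{A.2. A lemma on small divisors}

\begin{lemma}\label{div}
Let $\varpi:\Pi\to\R^n$ and $\sigma:\Pi\to\C^{n_1}$ have $\xi$-derivatives of orders $1,\dots,\alpha$ bounded by $c_1+1$, and let $\sigma_0=0$. There are Fourier multipliers $J^j_{pi}$ in $\theta$ $(j\ge0,\ 0\le p,i\le n_1)$, whose symbols are continuous functions of $(\varpi,\sigma)$, with the following properties.

{\rm (i)} If $h_j=O_r(b)$, then $J^j_{pi}h_j=O_{r-\iota}(b\gamma^{-1-\alpha})$. In the bounds for $\partial_\xi^\beta$, one may replace $\gamma^{-1-\alpha}$ by $\gamma^{-1-|\beta|}$.

{\rm (ii)} If $\xi$ satisfies \eqref{nonres} and $h$ has spectrum in $0<|k|_2<2^{j+1}$, then $(\partial_\varpi+\sigma_p-\sigma_i)J^j_{pi}h=h$.
\end{lemma}

{\bf Proof} Fix $j$. Put $\zeta_{kpi}=\sqrt{-1}\langle k,\varpi\rangle+\sigma_p-\sigma_i$, and let $y$ be the vector with entries $1/\zeta_{kpi}$, for $0<|k|_2<2^{j+1}$ and $0\le p,i\le n_1$. Set
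$$t_j=\frac{\gamma\,2^{-(j+2)\iota}}{10(n_1+1)},\qquad\tilde y=\chi(t_j|y|_2)\,y,$$
with $\tilde y=0$ if some $\zeta_{kpi}$ vanishes. This is a continuous function of $(\varpi,\sigma)$. The operator $J^j_{pi}$ multiplies the $k$-th Fourier coefficient by $\tilde y_{kpi}$ if $0<|k|_2<2^{j+1}$, and by $0$ otherwise.

(i) The $\xi$-derivatives of $\zeta_{kpi}$ of orders $1,\dots,\alpha$ are at most $C2^j$. On the open set where $t_j|y|_2<2$, every entry of $y$ is at most $2/t_j$. Differentiating $1/\zeta_{kpi}$ there gives
$$|\partial_\xi^\beta(t_jy)|_2\le C(2^j/t_j)^{|\beta|}.$$
The map $v\mapsto\chi(|v|_2)v$ vanishes for $|v|_2\ge1$, and its derivatives are bounded independently of the dimension. Hence, on all of $\Pi$,
$$|\partial_\xi^\beta\tilde y|_2\le Ct_j^{-1}(2^j/t_j)^{|\beta|}\le C\gamma^{-1-|\beta|}\,2^{j(\iota+\tau|\beta|)}.$$
By the Cauchy--Schwarz inequality and Parseval's identity, the norm of a Fourier multiplier on bounded functions is at most the $\ell^2$-norm of its symbol. Multipliers commute with $D$, so the Leibniz rule gives (i).

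(ii) It suffices to show that $t_j|y|_2\le\frac12$, for then $\tilde y=y$. We use R\"ussmann's counting argument \cite{Rus75}. Fix $p$ and $i$, and let $t=\frac\gamma22^{-(j+2)\iota}=5(n_1+1)t_j$. By \eqref{nonres}, the numbers $\zeta_{kpi}$ have modulus at least $t$. Their imaginary parts are at least $t$ apart, since $\zeta_{kpi}-\zeta_{k'pi}=\sqrt{-1}\langle k-k',\varpi\rangle$ and $|k-k'|_2<2^{j+2}$. So for each integer $N\ge0$, at most two of them satisfy $Nt\le|{\rm Im}\,\zeta_{kpi}|<(N+1)t$. Therefore
$$\sum_k|\zeta_{kpi}|^{-2}\le2t^{-2}\Big(1+\sum_{N\ge1}N^{-2}\Big)<6t^{-2}.$$
Summing over $p$ and $i$ gives $t_j^2|y|_2^2<\frac6{25}<\frac14$. \eop

\begin{thebibliography}{99}

\bibitem{AS1} T. Alazard and C. Shao, KAM via standard fixed point theorems, arXiv:2312.13971.

\bibitem{AS2} T. Alazard and C. Shao, Paracomposition operators and paradifferential reducibility, arXiv:2410.17211.

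\bibitem{Bon81} J.-M. Bony, Calcul symbolique et propagation des singularit\'es pour les \'equations aux d\'eriv\'ees partielles non lin\'eaires, Ann. Sci. \'Ecole Norm. Sup. 14 (1981), 209--246.

\bibitem{CFH} C. Caracciolo, J.-Ll. Figueras and A. Haro, A parametrization algorithm to compute lower dimensional elliptic tori in Hamiltonian systems, arXiv:2405.06432.

\bibitem{CQ04} L. Chierchia and D. Qian, Moser's theorem for lower dimensional tori, J. Differential Equations 206 (2004), 55--93.

\bibitem{Fej04} J. F\'ejoz, D\'emonstration du `th\'eor\`eme d'Arnold' sur la stabilit\'e du syst\`eme plan\'etaire (d'apr\`es Herman), Ergodic Theory Dynam. Systems 24 (2004), 1521--1582.

\bibitem{Hor85} L. H\"ormander, On the Nash--Moser implicit function theorem, Ann. Acad. Sci. Fenn. Ser. A I Math. 10 (1985), 255--259.

\bibitem{Hor90} L. H\"ormander, The Nash--Moser theorem and paradifferential operators, in: Analysis, et cetera, Academic Press, 1990, 429--449.

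\bibitem{LS} X. Li and Z. Shang, A KAM-theorem for persistence of quasi-periodic invariant tori in bifurcation theory of equilibrium points, arXiv:1804.00950.

\bibitem{Mey81} Y. Meyer, Remarques sur un th\'eor\`eme de J.-M. Bony, Rend. Circ. Mat. Palermo (2), Suppl. 1 (1981), 1--20.

\bibitem{Mos66} J. Moser, A rapidly convergent iteration method and non-linear differential equations I, II, Ann. Scuola Norm. Sup. Pisa 20 (1966), 265--315, 499--535.

\bibitem{Pau26} J. Paulusch, Linearization of vector fields on the $n$-torus of class $C^n$ with Dini continuous highest derivatives, arXiv:2611.36224.

\bibitem{Pos82} J. P\"oschel, Integrability of Hamiltonian systems on Cantor sets, Comm. Pure Appl. Math. 35 (1982), 653--696.

\bibitem{Rus75} H. R\"ussmann, On optimal estimates for the solutions of linear partial differential equations of first order with constant coefficients on the torus, Lecture Notes in Phys. 38, Springer, 1975, 598--624.

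\bibitem{Wag10} F. Wagener, A parametrised version of Moser's modifying terms theorem, Discrete Contin. Dyn. Syst. Ser. S 3 (2010), 719--768.

\bibitem{Zeh75} E. Zehnder, Generalized implicit function theorems with applications to some small divisor problems I, Comm. Pure Appl. Math. 28 (1975), 91--140.

\end{thebibliography}
\end{document}
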